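\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\cO}{\mathcal{O}}
\newcommand*{\cF}{\mathcal{F}}
\newcommand*{\cI}{\mathcal{I}}
\newcommand*{\cJ}{\mathcal{J}}
\newcommand*{\cQ}{\mathcal{Q}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\m}{\mathfrak{m}}
\newcommand*{\seq}{\subseteq}
\newcommand*{\sm}{\setminus}
\newcommand*{\eps}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Flat maps of Stein algebras and of distribution algebras}
\author{Claude}
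\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which holomorphic maps of Stein manifolds induce flat homomorphisms of rings of holomorphic
functions. We also show that the distribution algebra of a compact $p$-adic Lie group need not be flat over that
of a closed subgroup.
\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

In \cite{For} Forster set up a dictionary between Stein spaces and their rings of holomorphic functions, parallel
to the one between affine schemes and commutative rings. A morphism of affine schemes is flat exactly when the
corresponding ring homomorphism is. For a flat holomorphic map $f: Y\to X$ of Stein manifolds, the homomorphism
$\cO(X)\to \cO(Y)$ is known to be flat when $f$ is the inclusion of a relatively compact open set (see
\cite[Sect. 3.4.1]{Pet}), and when $f$ is finite (see \cite[Sect. 1]{Ben}). Flatness for all local biholomorphisms
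is asserted in \cite[L. 1.1]{Pri}, but the argument given there tests only monomorphisms between finitely
presented modules. The corresponding problem for completed tensor products was studied by Aristov and Pirkovskii
\cite{A-P}. For rings of smooth functions, Zeng \cite{Zen1, Zen2} has recently shown that submersions need not
be flat.

In this note we will solve the flatness problem for all maps $f: Y\to X$ of connected Stein manifolds
(Theorem \ref{main}). The map has to be open, and the rest depends on $n= \dim X$. If $n\leq 2$, there is no
further condition. If $n= 3$, then $\cO(Y)$ is flat over $\cO(X)$ exactly when the fibres of $f$ have bounded
cardinality outside a compact subset of $X$. If $n\geq 4$, it is flat exactly when $f$ is proper or has relatively
compact image. For instance, $\cO(\C^4)$ is not flat over $\cO(\C^3)$, and $\cO(\C^*\times \C^3)$ is not flat over
$\cO(\C^4)$. Thus the assertion about local biholomorphisms fails from dimension $3$ on, and for open embeddings
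it fails from dimension $4$ on.

The same problem arises for the locally analytic distribution algebra $D(G)$ of a compact $p$-adic Lie group $G$
with a closed subgroup $H$. Schneider and Teitelbaum \cite[Sect. 6]{ST05} proved flatness for the Banach
completions of $D(H)\seq D(G)$. Agrawal and Strauch \cite[Sect. 7.6]{A-S} proved that $D(G)$ is flat in the
coadmissible sense over the algebra $D(G)_H$ of distributions supported in $H$. They observed
\cite[Rem. 7.6.3]{A-S} that ordinary flatness would follow if $D(G)_H$ were coherent. We will show that both
flatness and coherence fail, for $D(G)_H$ as well as for $D(H)$, whenever $H$ is not open and contains $\Z_p^3$
(Theorem \ref{dist}). This covers all proper parabolic subgroups of $\GL_n(\Z_p)$, $n\geq 3$.

The negative results come from one construction. We interpolate a finite tuple of functions whose multiplicities,
and whose numbers of local relations, grow along a sequence of subvarieties going to infinity. That a fixed number
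of polynomials in three variables can have arbitrarily many independent relations is known from the theory of
uniformly coherent rings, see \cite{Sou} and \cite[Ch. 6]{Gla}. Our way of turning many relations into a failure of
flatness is modelled on Chase's theorem on products of flat modules \cite{Cha}.

\section{The ring of holomorphic functions}\label{S-ring}

Throughout, $X$ and $Y$ are connected Stein manifolds, $n= \dim X\geq 1$, $A= \cO(X)$ and $B= \cO(Y)$. Analytic
subsets are closed and carry the reduced structure. If $\cF$ is a coherent sheaf, then
$\mu_x(\cF)= \dim \cF_x/\m_x\cF_x$ is the least number of generators of its stalk at $x$.

We will freely use Cartan's theorems (see \cite{G-R}): on a Stein manifold each coherent sheaf is generated by its
global sections (Theorem A), and taking global sections of coherent sheaves is exact (Theorem B). The first
consequence we need is a form of interpolation.

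\begin{lemma}\label{interp}
Let $\cJ_1, \cJ_2, \dots$ be coherent ideal sheaves on $X$ whose zero sets form a locally finite family, and let
$e_i\in A$ be a section of $\cJ_k$ for all $k\neq i$. If $s_1, s_2, \dots$ are global sections of a coherent sheaf
$\cF$, then there is a global section $s$ such that $s\equiv e_i s_i$ modulo $\cJ_i\cF$ for each $i$.
\end{lemma}
\begin{proof}
By local finiteness, $\cJ= \bigcap_i \cJ_i$ is coherent. On an open set which misses the zero set of $\cJ_i$, the
function $e_i$ is a section of $\cJ$. Hence $\sum_i e_i s_i$ is a locally finite sum in $\cF/\cJ\cF$. Lift it to
a section $s$ of $\cF$ by Theorem B.
\end{proof}

The next lemma is a variant of Forster's theorem on finite generation \cite{For}, with the usual proof.

\begin{lemma}\label{gen}
Let $\cF$ be a coherent sheaf on $X$ and $k\geq 1$. There are finitely many global sections which generate $\cF$
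at every point of $\Omega= \{x\mid \mu_x(\cF)\leq k\}$.
\end{lemma}
\begin{proof}
Suppose that finitely many sections have been chosen, and let $S$ be the analytic set where they fail to generate
$\cF$. Pick a point of $\Omega$ on each irreducible component of $S$ which meets $\Omega$. These points form a
closed discrete set. By Theorem B and Nakayama's lemma, some $k$ sections generate $\cF$ at all of them. Adding
these sections lowers the largest dimension of a component of $S$ meeting $\Omega$. After $n+1$ steps no such
component is left.
\end{proof}

Recall that a compact set $L\seq X$ is \textbf{holomorphically convex} if, for each $x\notin L$, there is $u\in A$
with $|u(x)|> \sup_L |u|$. Each compact subset of $X$ lies in such a set. The following is Serre's form of the
Hartogs extension theorem.

\begin{fact}\label{hartogs}(see \cite[Ch. I]{B-S})
If $n\geq 2$ and $L\seq X$ is compact and holomorphically convex, then $X\sm L$ is connected, and each holomorphic
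function on it extends to $X$.
\end{fact}

A holomorphic map $f: Y\to X$ is \textbf{flat} if $\cO_{Y,y}$ is flat over $\cO_{X,f(y)}$ for all $y$. For $x\in X$
we count the points of the fibre with multiplicities:
$$
\nu(x)= \sum_{f(y)= x} \dim \cO_{Y,y}/\m_x\cO_{Y,y}\,.
$$
This number is finite if and only if the fibre is finite.

\begin{fact}\label{open}(see \cite[Ch. 3]{Fis})
1) A holomorphic map of complex manifolds is flat if and only if it is open.

2) Let $f$ be open and let $f^{-1}(x)$ be finite. There are open neighbourhoods $U$ of $x$ and $V$ of $f^{-1}(x)$
such that $f: V\to U$ is proper with finite fibres, and $f_*\cO_V$ is locally free of rank $\nu(x)$. Each point of
$U$ has $\nu(x)$ preimages in $V$, counted with multiplicities, and these are distinct for a dense set of points.
\end{fact}

In particular, if all fibres of an open map over some open set have at most $d$ points, then $\nu\leq d$ on this set.

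\section{Relations}\label{S-rel}

Let $g= (g_1, \dots, g_k)$ be a tuple of elements of a ring $C$, not necessarily commutative. Its
\textbf{relations} form the left $C$-module
$$
\Rel_C(g)= \Big\{a\in C^k\ \Big|\ \sum_j a_j g_j= 0\Big\}\,.
$$
The ring $C$ is \textbf{left coherent} if all these modules are finitely generated.

\begin{fact}\label{equat}(see \cite[Thm. 4.24]{Lam})
Let $C\to D$ be a ring homomorphism. Then $D$ is a flat right $C$-module if and only if, for each finite tuple $g$
in $C$, the left $D$-module $\Rel_D(g)$ is generated by the image of $\Rel_C(g)$.
\end{fact}

For $g\in A^k$ let $\cR_g$ be the kernel of $g: \cO_X^k\to \cO_X$. This is a coherent sheaf whose module of global
sections is $\Rel_A(g)$. It is a second syzygy sheaf, so the following applies to it.

\begin{fact}\label{refl}(see \cite[Ch. II, Sect. 1.1]{OSS})
The sheaf $\cR_g$ is locally free, of rank at most $k$, outside an analytic set of codimension at least $3$.
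\end{fact}

Given $f: Y\to X$, we say that a coherent sheaf $\cF$ on $X$ is \textbf{$f$-spanned} if the $B$-module
$\Gamma(Y, f^*\cF)$ is generated by the pullbacks $f^*s$, $s\in \Gamma(X,\cF)$. Only finite linear combinations
are allowed here.

\begin{lemma}\label{crit}
$B$ is flat over $A$ if and only if $f$ is open and all sheaves $\cR_g$ are $f$-spanned.
\end{lemma}
\begin{proof}
If $f$ is open, hence flat, then $f^*\cR_g$ is the relation sheaf of $g\circ f$, therefore
$\Gamma(Y,f^*\cR_g)= \Rel_B(g)$. By Fact \ref{equat}, it remains to show that flatness of $B$ implies flatness of $f$.

Let $x= f(y)$, and choose a tuple $g$ in $A$ whose germs generate $\m_x$. By Theorem A, the relations of $g$ over
$\cO_{Y,y}$ are generated by $\Rel_B(g)$, hence by $\Rel_A(g)$. Thus $\Tor_1^{\cO_{X,x}}(\cO_{Y,y},\C)= 0$, and the
local criterion of flatness \cite[Thm. 22.3]{Mat} applies.
\end{proof}

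We now look for short tuples with many relations. Let $P= \Q[x,y,z]$, and let $P_e$ be the space of forms of
degree $e$. We will use the hard Lefschetz theorem for a product of three projective spaces, in the form pointed
out by Stanley.

\begin{fact}\label{lef}(see \cite{Sta})
Let $S= P/(x^r,y^r,z^r)$. For $0\leq 2e\leq 3r-3$, multiplication by $(x+y+z)^{3r-3-2e}$ is a bijection from
$S_e$ onto $S_{3r-3-e}$.
\end{fact}

\begin{lemma}\label{four}
Let $r\geq 2$ and $q_r= (x^r, y^r, z^r, (x+y+z)^r)$.

1) The tuple $q_r$ has no nonzero relation in $P_e^4$ for $e\leq r-2$.

2) It has $r$ relations in $P_{r-1}^4$ whose fourth entries are linearly independent.
\end{lemma}
\begin{proof}
The forms $x^r, y^r, z^r$ have no nonzero relation of degree less than $r$. Hence a relation $s$ of $q_r$ of degree
$e< r$ is determined by its fourth entry $s_4\in P_e= S_e$, and $s_4 (x+y+z)^r= 0$ in $S$. If $e\leq r-2$, then
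$3r-3-2e\geq r$, so $s_4= 0$ by Fact \ref{lef}. This proves 1). For 2) note that
$$
\dim P_{r-1}^4- \dim P_{2r-1}= 2r(r+1)- r(2r+1)= r\,.
$$
\end{proof}

By a \textbf{test sequence} in $X$ we will mean a locally finite sequence $Z_1, Z_2, \dots$ of distinct irreducible
analytic subsets, all of the same codimension $c\geq 3$. Let $\cI_i$ be the ideal sheaf of $Z_i$. Note that the
other members of the sequence meet $Z_i$ in a proper analytic subset.

\begin{prop}\label{many}
For each test sequence there is $g\in A^{c+1}$ such that, for every $i$, we have $\mu_x(\cR_g)\geq i$ on a nonempty
open subset of $Z_i$.
\end{prop}
\begin{proof}
Choose a regular point $p_i$ of $Z_i$ which lies on no other $Z_k$. By Theorem A there are global sections
$t_{i1}, \dots, t_{ic}$ of $\cI_i$ which generate it at $p_i$. Set $r_i= i+1$, $\cJ_i= \cI_i^{3r_i+1}$ and
$$
h_i= \big(q_{r_i}(t_{i1},t_{i2},t_{i3}),\ t_{i4}, \dots, t_{ic}\big)\in A^{c+1}\,.
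$$
Again by Theorem A, there is a global section $e_i$ of $\bigcap_{k\neq i}\cJ_k$ with $e_i(p_i)\neq 0$.
Lemma \ref{interp} gives $g\in A^{c+1}$ such that $g\equiv e_i h_i$ modulo $\cJ_i$ for all $i$.

Let $x\in Z_i$ be close to $p_i$. Then $e_i(x)\neq 0$, and the $t_{ij}$ generate $\cI_{i,x}$ and form part of a
coordinate system at $x$. Let $\mathfrak a$ be the ideal of $\cO_x= \cO_{X,x}$ generated by $h_i$. It contains
$\cI_{i,x}^{3r_i}$, hence $\cJ_{i,x}\seq \m_x\mathfrak a$. By Nakayama's lemma $g$ also generates $\mathfrak a$.
The exact sequence $0\to \cR_{g,x}\to \cO_x^{c+1}\to \mathfrak a\to 0$ now yields
$$
\mu_x(\cR_g)\geq \dim \Tor_1^{\cO_x}(\mathfrak a,\C)= \dim \Tor_2^{\cO_x}(\cO_x/\mathfrak a,\C)\,.
$$

By Lemma \ref{four}, the minimal graded free resolution of $P/(q_{r_i})$ ends with $P^\beta\to P^4\to P$, where
$\beta\geq r_i$. Tensor it over $\Q$ with the Koszul complex on $c-3$ further variables, and extend scalars along
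the flat map $\Q[t_{i1}, \dots, t_{ic}]\to \cO_x$. The result is a free resolution of $\cO_x/\mathfrak a$ whose
differentials have entries in $\m_x$. Thus the dimension of $\Tor_2$ is at least $\beta\geq i$.
\end{proof}

In particular $A$ is not coherent if $n\geq 3$. This is why flatness over $A$ cannot be reduced to monomorphisms
between finitely presented modules.

\section{Flat maps of Stein algebras}\label{S-flat}

We fix an open holomorphic map $f: Y\to X$, and begin with the cases in which $B$ is flat.

\begin{prop}\label{suff}
Each of the following conditions implies that $B$ is flat over $A$.

1) $n\leq 2$.

2) $f(Y)$ is relatively compact in $X$.

3) $f$ is proper.

4) $n= 3$, and there are a compact set $K\seq X$ and a number $d$ such that each fibre over $X\sm K$ has at most
$d$ points.
\end{prop}
\begin{proof}
By Lemma \ref{crit} we have to show that each sheaf $\cR= \cR_g$ is $f$-spanned.

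1), 2) There are finitely many global sections which generate $\cR$ at all points of $f(Y)$. In case 1) this
follows from Fact \ref{refl} and Lemma \ref{gen}, and in case 2) from Theorem A and compactness. Their pullbacks
give a surjection $\cO_Y^m\to f^*\cR$, and Theorem B applies.

3) Since $Y$ is Stein, the fibres are finite. Thus $f_*\cO_Y$ is locally free of constant finite rank. By
Lemma \ref{gen} it is generated by some $b_1, \dots, b_m\in B$. These give a surjection
$\cR^m\to \cR\otimes f_*\cO_Y= f_*f^*\cR$, which remains surjective on global sections.

4) By Fact \ref{refl} and Lemma \ref{gen}, finitely many global sections generate a subsheaf $\cR_0\seq \cR$
such that $\cQ= \cR/\cR_0$ is supported on a closed discrete set $S$. Adding finitely many sections, we may assume
that $S\cap K= \varnothing$, hence $\nu\leq d$ on $S$. We have an exact sequence
$\cO_Y^m\to f^*\cR\to f^*\cQ\to 0$, whose first map is given by pullbacks of sections of $\cR$. Global sections
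of $\cQ$ lift to $\cR$, so by Theorem B it suffices to prove that $\cQ$ is $f$-spanned.

For $x\in S$ set $B_x= \prod_{f(y)=x}\cO_{Y,y}$, a free $\cO_{X,x}$-module of rank $\nu(x)\leq d$. The set
$f^{-1}(S)$ is closed and discrete, therefore
$$
\Gamma(X,\cQ)= \prod_{x\in S}\cQ_x \qquad\text{and}\qquad
\Gamma(Y,f^*\cQ)= \prod_{x\in S} B_x\otimes_{\cO_{X,x}} \cQ_x\,.
$$
By Theorem B the map $B\to \prod_{x\in S} B_x/\m_x B_x$ is onto. Hence there are $b_1, \dots, b_d\in B$ which
generate every $B_x$. Each element of $B_x\otimes \cQ_x$ has the form $\sum_j b_j\otimes s_{j,x}$, and for each $j$
the family $(s_{j,x})_{x\in S}$ is a global section of $\cQ$, as required.
\end{proof}

For the converse we need an invariant of $f$ along an irreducible analytic set $Z\seq X$. The ring $\cO(Z)$ is a
domain. Let $\rho(Z)\leq \infty$ be the \textbf{rank} of $\cO(f^{-1}(Z))$ over it, that is, the supremum of the
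sizes of finite linearly independent subsets.

\begin{prop}\label{obst}
If there is a test sequence with $\rho(Z_i)\geq i$ for all $i$, then $B$ is not flat over $A$.
\end{prop}
\begin{proof}
Let $\cR= \cR_g$, where $g$ is given by Proposition \ref{many}, and let $W_i= f^{-1}(Z_i)$.

The $\cO_{Z_i}$-module $\cR/\cI_i\cR$ is locally free on a dense open subset of $Z_i$, so it is free of rank at
least $i$ near some point. Apply Theorem A at this point to $\cR$ and to $\mathcal{H}om(\cR,\cO_{Z_i})$. We obtain
global sections $s_{i1}, \dots, s_{ii}$ of $\cR$ and homomorphisms
$\varphi_{i1}, \dots, \varphi_{ii}: \cR\to \cO_{Z_i}$ such that the matrix $(\varphi_{ij}(s_{ik}))_{j,k}$ has
nonzero determinant $\Delta_i\in \cO(Z_i)$. Multiplying the $\varphi_{ij}$ by the adjugate matrix, we arrange that
$$
\varphi_{ij}(s_{ij})= \Delta_i \qquad\text{and}\qquad \varphi_{ij}(s_{ik})= 0 \quad (k\neq j)\,.
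$$

Since $\rho(Z_i)\geq i$ and functions extend from $W_i$ to $Y$, there are $u_{i1}, \dots, u_{ii}\in B$ whose
restrictions to $W_i$ are linearly independent over $\cO(Z_i)$. Choose $e_i\in A$ which vanishes on all $Z_k$,
$k\neq i$, but not identically on $Z_i$. Lemma \ref{interp}, applied on $Y$ to the ideals $\cI_i\cO_Y$, gives a
global section $\sigma$ of $f^*\cR$ such that, for all $i$,
$$
\sigma\equiv e_i\sum_{j=1}^i u_{ij}\, f^*s_{ij} \pmod{\cI_i\, f^*\cR}\,.
$$

Suppose that $B$ is flat. By Lemma \ref{crit} we can write $\sigma= \sum_{l=1}^m b_l\, f^*t_l$ with $b_l\in B$ and
$t_l\in \Gamma(X,\cR)$. Each $\varphi_{ij}$ induces a homomorphism $f^*\cR\to \cO_{W_i}$ which kills
$\cI_i f^*\cR$. Applying it to $\sigma$ we get
$$
e_i\Delta_i\, u_{ij}= \sum_{l=1}^m \varphi_{ij}(t_l)\, b_l \qquad\text{in } \cO(W_i)\,.
$$
Since $e_i\Delta_i\neq 0$ in $\cO(Z_i)$, the left hand sides, for $j= 1, \dots, i$, are linearly independent over
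this domain. They lie in a module with $m$ generators, hence $i\leq m$. This cannot hold for all $i$.
\end{proof}

We will apply this to points and to curves. For curves the rank detects the loss of preimages at infinity.

\begin{lemma}\label{curve}
Let $Z\seq X$ be an irreducible curve over which all fibres of $f$ are finite. If $\rho(Z)< \infty$, then $\nu$ is
constant on $Z$.
\end{lemma}
\begin{proof}
Let $W= f^{-1}(Z)$. We first show that $W\to Z$ is proper. Otherwise there is a sequence $w_k\in W$, without
accumulation points in $Y$, such that $f(w_k)$ tends to some $z\in Z$. The fibres are finite, so we may assume that
the $f(w_k)$ are distinct and different from $z$. Let $\delta_k= |f(w_k)- z|$ in local coordinates at $z$, and
choose $u\in B$ with $u(w_k)= \delta_k^{-k}$.

Since $\rho(Z)$ is finite, there is an equation $a_0u^m+ \dots+ a_m= 0$ on $W$, where $a_j\in \cO(Z)$ and
$a_0\neq 0$. Because $Z$ is irreducible, $a_0$ vanishes identically on no branch of $Z$ at $z$. Parametrizing
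these branches, we find $\gamma, M> 0$ such that $|a_0(x)|\geq \gamma |x-z|^M$ for $x\in Z$ near $z$. It follows that
$m\geq 1$, and the usual bound for the roots of a polynomial gives $|u(w_k)|= O(\delta_k^{-M})$. This contradicts
the choice of $u$.

Now let $x\in Z$, and take $U, V$ as in Fact \ref{open}. By properness, all preimages of a point $x'\in Z$ close to
$x$ lie in $V$, hence $\nu(x')= \nu(x)$. Since $Z$ is connected, $\nu$ is constant on it.
\end{proof}

\begin{lemma}\label{far}
Let $n\geq 2$, and let $L\seq X$ be compact and holomorphically convex. If $\nu$ is not locally constant on
$X\sm L$, then there is an irreducible curve $Z\seq X$, disjoint from $L$, on which $\nu$ is not constant.
\end{lemma}
\begin{proof}
Let $\nu$ be constant in no neighbourhood of a point $x\notin L$. Choose $u\in A$ with $u(x)= 1$ and $|u|< 1/4$
on $L$. Choose also $w_1, \dots, w_n\in A$ which are local coordinates centred at $x$, and set $F_j= u+ \eps w_j$.
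The Jacobian determinant of $(F_1, \dots, F_n)$ at $x$ is a nonzero polynomial in $\eps$. So, for small $\eps> 0$,
the $F_j$ are local coordinates at $x$, and $|F_j|< 1/2$ on $L$.

Take a polydisc around $x$ in these coordinates on which all $|F_j|> 1/2$. Since $\nu$ is not constant on it, $\nu$
is not constant on one of its coordinate discs, say on the one given by $F_j= c_j$ for $j\neq k$. The same
equations define an analytic subset of $X$, which is disjoint from $L$ because $n\geq 2$. The disc is open in this
subset, and we let $Z$ be the irreducible component containing it.
\end{proof}

We can now give the classification.

\begin{theorem}\label{main}
Let $f: Y\to X$ be a holomorphic map of connected Stein manifolds. Then $\cO(Y)$ is flat over $\cO(X)$ if and only
if $f$ is open and one of the following holds.

1) $\dim X\leq 2$.

2) $\dim X= 3$, and the fibres of $f$ over the complement of some compact set have bounded finite cardinality.

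3) $\dim X\geq 4$, and either $f$ is proper or $f(Y)$ is relatively compact in $X$.
\end{theorem}
\begin{proof}
The conditions are sufficient by Proposition \ref{suff}. Conversely, let $B$ be flat over $A$. Then $f$ is open by
Lemma \ref{crit}, and we may assume that $n\geq 3$.

Suppose that the cardinalities of the fibres are unbounded outside every compact set. Then there are distinct
points $x_i$, leaving every compact set, such that $x_i$ has at least $i$ preimages. They form a test sequence, and
$\rho(\{x_i\})\geq i$ because $B$ separates points. This contradicts Proposition \ref{obst}. Thus the fibres have
bounded cardinality outside a compact set $K$, which finishes the case $n= 3$.

Let $n\geq 4$. Exhaust $X$ by holomorphically convex compact sets $L_i\supseteq K$, each contained in the interior
of the next. Suppose that $\nu$ is locally constant on none of the sets $X\sm L_i$. By Lemmas \ref{far} and
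\ref{curve}, there are irreducible curves $Z_i\seq X\sm L_i$ with $\rho(Z_i)= \infty$. They form a locally finite
sequence, and after passing to a subsequence they are distinct. Their codimension is $n-1\geq 3$, so we again
contradict Proposition \ref{obst}.

Hence $\nu$ is locally constant on $X\sm L$ for some $L= L_i$. By Fact \ref{hartogs} it takes a single value $d$
there. If $d= 0$, then $f(Y)\seq L$ is relatively compact.

Let $d> 0$. Apply Fact \ref{open} at a point of $X\sm L$, shrinking $U$ so that it misses $L$. Since $\nu= d$ on
$U$, we have $V= f^{-1}(U)$. Thus $f_*\cO_Y$ is locally free of rank $d$ on $X\sm L$. For $u\in B$ consider the
characteristic polynomial of multiplication by $u$ on this sheaf. Its coefficients are holomorphic on $X\sm L$,
so they extend to $X$ by Fact \ref{hartogs}. The function $u$ is a root of this monic polynomial on the nonempty
open set $f^{-1}(X\sm L)$, hence on all of $Y$. Therefore each $u\in B$ is bounded on the preimage of each compact
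subset of $X$. Applying this to the coordinates of a proper embedding of $Y$ in some $\C^N$, we see that $f$ is
proper.
\end{proof}

Here are three special cases.

\begin{cor}\label{cases}
Let $X$ be a connected Stein manifold of dimension $n$.

1) For a nonempty connected Stein open set $U\seq X$, the ring $\cO(U)$ is flat over $\cO(X)$ if and only if
$n\leq 3$, or $U$ is relatively compact, or $U= X$.

2) For a connected Stein manifold $M$ of positive dimension, $\cO(X\times M)$ is flat over $\cO(X)$ if and only if
$n\leq 2$.

3) For an unramified covering $Y\to X$ by a connected Stein manifold, $\cO(Y)$ is flat over $\cO(X)$ if and only if
$n\leq 2$ or the covering is finite.
\end{cor}

\section{Distribution algebras}\label{S-dist}

Let $E$ be a finite extension of $\Q_p$. For a compact $\Q_p$-analytic group $G$, let $D(G)$ denote the Fr\'echet
algebra of $E$-valued locally analytic distributions on $G$, see \cite{ST03}. The Dirac distributions
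$\delta_\gamma$, $\gamma\in G$, span a dense subalgebra. If $H$ is a closed subgroup, then $D(H)$ is a subalgebra of
$D(G)$. If $N$ is an open normal subgroup, then restriction to functions on $G/N$ gives a homomorphism from $D(G)$
onto $E[G/N]$, which maps $D(H)$ onto $E[HN/N]$. The distributions \textbf{supported} in $H$ form the subalgebra
$$
D(G)_H= \bigcap_N D(HN)\,.
$$
It contains the ring $D(\mathfrak g,H)$ generated by $D(H)$ and the Lie algebra $\mathfrak g$ of $G$.

Let $\cO_d$ be the ring of power series over $E$ which converge on the open unit polydisc of dimension $d$. It is a
domain, and its Fr\'echet topology is defined by the Gauss norms, which are multiplicative.

\begin{fact}\label{amice}(Amice, see \cite[Sect. 4]{ST03})
There is an isomorphism of Fr\'echet algebras $D(\Z_p^d)\cong \cO_d$ which sends the Dirac distribution at the
$j$-th basis vector to $1$ plus the $j$-th variable.
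\end{fact}

Fix a closed subgroup $T\cong \Z_p^3$ of $G$, and identify $D(T)$ with $\cO_3$, in variables $\xi, y, z$. Let $G'$
be a closed subgroup containing $T$. The quotient $G'/T$ is a finite disjoint union of balls $\Z_p^e$, and
$G'\to G'/T$ has a locally analytic section. Hence $G'$, as a manifold with right $T$-action, is a finite disjoint
union of copies of $\Z_p^e\times T$. By Fact \ref{amice}, the topological right $D(T)$-module $D(G')$ is a finite
direct sum of copies of $\cO_{e+3}$, where $D(T)$ acts through the last three variables. This has two consequences
for a nonzero polynomial $x\in E[\xi]$.

(a) The submodule $D(G')x$ is closed, because the Gauss norms are multiplicative.

(b) The elements $y, z, x$ act injectively on $D(G')$, on $D(G')/D(G')y$, and on $D(G')/D(G')(y,z)$, respectively.

In place of a test sequence we will use characters of $T$ of finite order. For $i\geq 1$ let
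$$
x_i= \frac 1p\sum_{a=0}^{p-1} (1+\xi)^{ap^{i-1}}\,.
$$
The roots of this polynomial are the elements $\zeta- 1$, where $\zeta$ is a primitive $p^i$-th root of unity.

\begin{lemma}\label{p-interp}
Let $r_1, r_2, \dots$ be positive integers. There are $e_i\in D(T)$, with $e_i$ invertible modulo $x_i$, which have
the following property. For each $G'$ as above and each sequence $a_i\in D(G')^4$, there are $\eps_i\in E^\times$
such that $a= \sum_i \eps_i a_i e_i$ converges, and $a\equiv \eps_i a_i e_i$ modulo $D(G')^4 x_i^{r_i+1}$ for all $i$.
\end{lemma}
\begin{proof}
We have $(1+\xi)^{p^i}\to 1$, hence $x_i\to 1$. By the ultrametric inequality also $x_i^{r_i+1}\to 1$. Thus the
product $e_i= \prod_{k\neq i} x_k^{r_k+1}$ converges to a power series in $\xi$. It vanishes at no root of $x_i$,
so it is invertible modulo $x_i$. The series for $a$ converges when the $\eps_i$ tend to zero fast enough. All its
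terms except the $i$-th lie in $D(G')^4 x_i^{r_i+1}$, which is closed by (a).
\end{proof}

\begin{theorem}\label{dist}
Let $G$ be a compact $\Q_p$-analytic group. Let $H$ be a closed subgroup which is not open and contains a closed
subgroup $T\cong \Z_p^3$. Let $C$ be any ring with $D(T)\seq C\seq D(G)_H$, for instance $D(H)$, $D(\mathfrak g,H)$
or $D(G)_H$. Then $D(G)$ is flat neither as a right nor as a left $C$-module, and $C$ is neither left nor right
coherent.
\end{theorem}
\begin{proof}
Inversion in $G$ induces an anti-automorphism of $D(G)$ which preserves $D(T)$ and $D(G)_H$. So it suffices to
treat right flatness and left coherence.

Since $H$ is closed and not open, there are open normal subgroups $N_i$ of $G$ such that $[G:HN_i]\geq i$ and
$T\cap N_i\seq T^{p^i}$. Set $M_i= [G:N_i]$ and $r_i= (i+1)M_i$. Apply Lemma \ref{p-interp}, with $G'= T$, to the
tuples $q_{r_i}(x_i,y,z)$, and call the resulting sum $g\in D(T)^4$.

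For the moment fix $i$, and write $x, r, N, M$ for $x_i, r_i, N_i, M_i$. Then
\begin{equation}\label{eq-g}
g= u\, q_r(x,y,z)+ x^{r+1} w\,,
\end{equation}
where $w\in D(T)^4$, and $u\in D(T)$ is invertible modulo $x$. Let $I$ be the ideal $(x,y,z)$ of $D(T)$.

\smallskip
\textit{Step 1: a finite dimensional quotient.} Let $V= E[G/N]/E[G/N]I$, and let $V'$ be the image of $E[HN/N]$
in $V$. The space $V$ is a left $D(G)$-module and a right $D(T)/I$-module. Consider a character of $T$ which sends
the first basis vector to a primitive $p^i$-th root of unity, and the other two to $1$. It kills $I$ and is trivial
on $T\cap N$. Hence the image of $I$ in $E[TN/N]$ is a proper ideal. Decomposing into cosets, we obtain
\begin{equation}\label{eq-dim}
V'\neq 0 \qquad\text{and}\qquad \dim V= [G:HN]\dim V'\geq i\dim V'\,.
\end{equation}

\smallskip
\textit{Step 2: leading forms of relations.} Let $G'$ be $G$ or $HN$, and put $V_{G'}= D(G')/D(G')I$. By (b) the
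sequence $y,z,x$ is regular on $D(G')$, hence quasi-regular \cite[Thm. 16.2]{Mat}. This means that, for each $e$,
the rule $v\otimes s\mapsto v\, s(x,y,z)$ defines an isomorphism
$$
V_{G'}\otimes_\Q P_e\ \cong\ D(G')I^e/D(G')I^{e+1}\,.
$$
It is left $D(G')$-linear, and compatible with the inclusion $HN\seq G$.

We claim that the entries of each $a\in \Rel_{D(G')}(g)$ lie in $D(G')I^{r-1}$. Suppose that they lie in $D(G')I^e$,
where $e\leq r-2$, and let $\bar a\in V_{G'}\otimes P_e^4$ be the class of $a$. By \eqref{eq-g}, the element
$\bar a u$ is in the kernel of the map $V_{G'}\otimes P_e^4\to V_{G'}\otimes P_{e+r}$ given by $q_r$. This map is
injective by Lemma \ref{four}, and $u$ acts bijectively on $V_{G'}$. So $\bar a= 0$, and the claim follows by
induction on $e$.

Now take the class of the fourth entry of a relation in $V_G\otimes P_{r-1}$, and project $V_G$ onto $V$. We obtain
a left $D(G)$-linear map
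$$
\lambda_i: \Rel_{D(G)}(g)\to V\otimes_\Q P_{r-1}\,.
$$
Since $C\seq D(HN)$, the claim for $G'= HN$ shows that
\begin{equation}\label{eq-small}
\lambda_i(\Rel_C(g))\seq V'\otimes_\Q P_{r-1}\,.
\end{equation}

\smallskip
\textit{Step 3: relations over $D(T)$.} Let $s\in P_{r-1}^4$ be a relation of $q_r$, which we evaluate at $x,y,z$.
By \eqref{eq-g} we have $\sum_j s_jg_j= x^{r+1}h$ for some $h\in D(T)$, and $g_1= x^ru'$, where $u'= u+ xw_1$. Hence
$u's- (xh,0,0,0)$ is a relation of $g$ over $D(T)$. Its image under $\lambda_i$ is $\bar u\otimes s_4$, where
$\bar u\neq 0$ is the class of $u$ in $V$. By Lemma \ref{four} we thus find
$\tau_{i1}, \dots, \tau_{ir}\in \Rel_{D(T)}(g)$, and linearly independent forms
$\pi_1, \dots, \pi_r\in P_{r-1}$, such that
$$
\lambda_i(\tau_{ij})= \bar u\otimes \pi_j\,.
$$

These $r$ images are linearly independent over $E$. If $\Rel_C(g)$ had $m$ generators, they would lie in an
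$E[G/N]$-module with $m$ generators, so $(i+1)M= r\leq mM$. Since $i$ is arbitrary, $\Rel_C(g)$ is not finitely
generated, and $C$ is not left coherent.

\smallskip
\textit{Step 4: a relation which does not come from $C$.} For each $i$ choose representatives
$\gamma_{i1}, \dots, \gamma_{iM_i}$ of $G/N_i$, and set $\sigma_i= \sum_{j\leq M_i}\delta_{\gamma_{ij}}\tau_{ij}$.
Apply Lemma \ref{p-interp}, with $G'= G$, to obtain a convergent sum $\sigma= \sum_i \eta_i\sigma_ie_i$, where
$\eta_i\in E^\times$. Each $e_i$ commutes with the entries of $g$. Hence every term is a relation of $g$, and
$\sigma\in \Rel_{D(G)}(g)$ by continuity.

Suppose that $D(G)$ is a flat right $C$-module. By Fact \ref{equat} we can write $\sigma= \sum_{l=1}^m b_lt_l$, with
$b_l\in D(G)$ and $t_l\in \Rel_C(g)$. Fix $i> m$, and return to the notation of the previous steps. By
\eqref{eq-small},
$$
\lambda_i(\sigma)\in (b_1V'+ \dots+ b_mV')\otimes_\Q P_{r-1}\,.
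$$
On the other hand $\sigma\equiv \eta_i\sigma_ie_i$ modulo $D(G)^4I^r$, therefore
$$
\lambda_i(\sigma)= \sum_{j=1}^M \gamma_{ij}\bar v\otimes \pi_j\,, \qquad\text{where } v= \eta_iue_i\,.
$$
Since the $\pi_j$ are linearly independent, all the vectors $\gamma_{ij}\bar v$ lie in $b_1V'+ \dots+ b_mV'$. These
vectors span $V$, because $v$ is invertible modulo $I$. Thus $\dim V\leq m\dim V'$, which contradicts
\eqref{eq-dim}.
\end{proof}

The hypothesis on $T$ holds exactly when the Lie algebra of $H$ has an abelian subalgebra of dimension $3$. Unlike
Theorem \ref{main}, this result is therefore not a complete classification.

\begin{ques}
Let $H$ be a closed subgroup of $G$ which is not open. Is $D(G)$ flat over $D(H)$ if and only if $\dim H\leq 2$?
In particular, what happens for the Borel subgroup of $\GL_2(\Z_p)$?
\end{ques}

\end{document}
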